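\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Artin's billiard and a converse of the Venkov--Zograf factorization for transfer operators}

\section*{Abstract}
The transfer operator of a finite covering of Artin's billiard splits into blocks $L_{\beta,\chi}$, labelled by the irreducible representations $\chi$ of $PGL(2,{\bf Z})$. We determine all repeated and all common factors of the functions $\det(1-zL_{\beta,\chi})$. Dual representations give the same function and quaternionic ones give a perfect square. Apart from this the factors are squarefree and pairwise coprime. For all but countably many $\beta$, representation theory alone therefore fixes the multiplicity of every nonzero eigenvalue for every finite covering, congruence or not. In particular two coverings have the same determinant in $(z,\beta)$ exactly when they are Gassmann equivalent.

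\section{Introduction}
Mayer \cite{M1,M2} showed that Selberg's zeta function for the modular surface equals $\det(1-L_\beta)\det(1+L_\beta)$, where $L_\beta$ is the transfer operator of the Gau\ss{} map. Eisele and Mayer \cite{EM} related the two factors to the periodic orbits of Artin's billiard, and recognized the product as a case of the Artin--Venkov--Zograf formula \cite{VZ}. For a finite normal covering they decomposed the transfer operator itself into blocks $L_{\beta,\chi}$. Their factorization thus holds for the functions of two variables
\[
D_\chi(z,\beta)=\det(1-zL_{\beta,\chi}),
\]
in which every step of the Gau\ss{} map carries a weight $z$. Selberg's functions are recovered at $z=\pm1$.

The spectral meaning of the two factors was established in \cite{Ef,LZ}. The approach was then extended to all subgroups of finite index \cite{CM}, to Hecke triangle groups and their billiards \cite{MP,P1,P2}, and to certain non-unitary twists \cite{FP}. Fraczek and Mayer \cite{FM} obtained further factorizations for $\Gamma_0(N)$ from permutation symmetries. All these works derive identities from symmetries. They do not decide whether the resulting blocks still have multiple eigenvalues, or eigenvalues in common. The closest result in this direction is due to Alkauskas \cite{A}: for the untwisted operator at $\beta=1$ the nonzero eigenvalues are simple and have distinct moduli.

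Here we answer the question for all representations. Put $G=PGL(2,{\bf Z})$ and $\Omega={\bf C}\setminus\{\frac12,0,-\frac12,\dots\}$. Representations are finite dimensional and unitary, and their image may be infinite. For irreducible $\chi$ let $\kappa(\chi)=2$ if $\chi$ preserves a nondegenerate skew bilinear form (the quaternionic case), and $\kappa(\chi)=1$ otherwise.

\medskip\noindent{\bf Theorem.} {\it Let $\chi,\chi'$ be irreducible representations of $G$.
\begin{enumerate}
\item[(A)] The dual representation satisfies $D_{\chi^*}=D_\chi$. Moreover $D_\chi=P_\chi^{\kappa(\chi)}$, where $P_\chi$ is holomorphic on ${\bf C}\times\Omega$ and $P_\chi(0,\beta)=1$.
\item[(B)] $P_\chi$ vanishes to first order along every irreducible component of its zero set.
\item[(C)] If $\chi'$ is equivalent neither to $\chi$ nor to $\chi^*$, the zero sets of $P_\chi$ and $P_{\chi'}$ have no common component.
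\end{enumerate}}

Part (A) expresses time reversal and Kramers' degeneracy, as in Dyson's threefold way \cite{D,JMS}. The substance lies in (B) and (C), which say that there is no other systematic degeneracy. Statements of this type for Laplacians on coverings are obtained by varying the metric \cite{Ze}. In our case the geometry is rigid, and the single parameter $\beta$ has to separate the eigenvalues of coverings of arbitrarily large degree.

We do this by expanding around the golden orbit, whose partial quotients are all $1$. The coordinates adapted to this orbit and the idea of perturbing its branch are those of \cite{A}; see also \cite{BI}. The Hilbert space setting goes back to Babenko and to Mayer and Roepstorff \cite{MR}. Recognizing a word in two matrices from the powers occurring in it is in the spirit of Horowitz \cite{H}. The new ingredients are a separation of the whole spectrum into finite groups of eigenvalues, and a proof that the orbits homoclinic to the golden orbit act on each group like independent parameters.

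In section 2 we find the multiplicities for large real $\beta$. In section 3 we pass to complex $\beta$, apply the theorem to finite coverings, and discuss $\Gamma(2)$. That example shows that the value $z=1$ is exceptional.

\section{Eigenvalues of the twisted transfer operators}
\subsection{Transfer operators and time reversal}
Let
\[
A_a=\begin{pmatrix}a&1\\1&0\end{pmatrix},\quad F=A_1,\quad
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
Q=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Then $A_a=T^{a-1}F$, and $F$ and $A_2$ generate $G$. For a representation $\chi$ on a space $V$ of dimension $d$, the operator
\begin{equation}\label{L}
L_{\beta,\chi}f(x)=\sum_{a\ge1}(x+a)^{-2\beta}\chi(A_a)f\Big(\frac1{x+a}\Big)
\end{equation}
acts on the $V$-valued functions holomorphic in $|x-1|<3/2$ and continuous on the closed disc. In \cite{EM} the matrices $Q^{-1}A_aQ$ are used instead, which amounts to a conjugation by $\chi(Q)$.

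We use the following known facts \cite{M1,CM,P2}. The operator is nuclear of order zero for $\Re\beta>1/2$ and continues holomorphically, as a nuclear operator, to $\beta\in\Omega$. (In the continuation the twist merely replaces Hurwitz by Lerch functions.) For $\Re\beta>1/2$,
\begin{equation}\label{trace}
\Tr L_{\beta,\chi}^n=\sum_{a_1,\dots,a_n\ge1}
\frac{\tr\chi(A)\,\varepsilon(A)^{-2\beta}}{1-(-1)^n\varepsilon(A)^{-2}},
\qquad A=A_{a_1}\cdots A_{a_n},
\end{equation}
where $\varepsilon(A)$ is the larger eigenvalue of $A$. Multiplicities of eigenvalues are always algebraic ones.

Reversing the digits replaces $A$ by its transpose, and $g^\top=Q^{-1}g^{-1}Q$ in $G$. Hence (\ref{trace}) gives $D_{\chi^*}=D_\chi$.

If $\chi$ is irreducible and self-dual, it preserves a nondegenerate bilinear form $B_0$, which is symmetric or skew. Since $Q^2=1$ in $G$, the form $B(v,v')=B_0(v,\chi(Q)v')$ has the same symmetry. With respect to $B$ the adjoint of $\chi(g)$ is $\chi(g^\top)$. In particular all $\chi(A_a)$ are self-adjoint for $B$.

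\subsection{A Hilbert space realization}
Let $\beta\ge2$ be real, and put
\[
\nu=2\beta-1,\qquad \phi=\frac{1+\sqrt5}2,\qquad\theta=-\phi^{-2}.
\]
In $L^2(0,\infty)$ take the orthonormal Laguerre basis
\[
e_l(t)={\rm const}\cdot t^{\nu/2}e^{-\sqrt5t/2}L_l^{(\nu)}(\sqrt5\,t),\qquad l\ge0 .
\]
Let $\Pi_l$ be the projection onto $e_l$ and $E$ the multiplication by $e^{-t}$. Define
\[
\Theta(u)=\sum_lu^l\Pi_l,\qquad C_a=E^{a-1}\Theta(\theta).
\]
The transformation
\[
U\psi(x)=\int_0^\infty e^{-(x+1/2)t}t^{\nu/2}\psi(t)\,dt,\qquad\Re x>-1/2,
\]
is injective. It sends $e_l$ to a multiple of $(x-\phi^{-1})^l(x+\phi)^{-2\beta-l}$ and turns $E$ into the translation by $1$. Checking the case $a=1$ on this basis, we get
\[
UC_a\psi(x)=\phi^{2\beta}(x+a)^{-2\beta}\,U\psi\Big(\frac1{x+a}\Big).
\]

Regard $U\psi$ as a function of $\xi=(1,x)^\top$, homogeneous of degree $-2\beta$. Let $v_\pm$ be orthonormal eigenvectors of $F$ for $\phi$ and $-1/\phi$, with $v_+$ positive. Let $p_\pm$ be the projections onto them and $\xi_\pm=\langle v_\pm,\xi\rangle$. Then $Ue_l$ is a multiple of $\xi_+^{-2\beta-l}\xi_-^l$. The operator $C_a$ is the substitution of $A_a\xi/\phi$ for $\xi$, and $\Theta(u)$ with $\theta\le u\le1$ is the substitution of $(p_++up_-)\xi$.

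A product of such operators is again a substitution. If its matrix has entries $\alpha_{\pm\pm}$ in the basis $v_\pm$, the $l$-th diagonal element of the operator is
\begin{equation}\label{diag}
\mbox{the coefficient of $\eta^l$ in }\ (\alpha_{++}+\alpha_{+-}\eta)^{-2\beta-l}(\alpha_{-+}+\alpha_{--}\eta)^l .
\end{equation}
This is unchanged when the matrix is transposed, and so when the order of the factors is reversed.

The maps $x\mapsto1/(x+a)$ send the closed half plane into its interior. Summing (\ref{diag}) over $l$ by Cauchy's formula therefore gives the usual fixed point expression
\[
\Tr(C_{a_1}\cdots C_{a_n})=\frac{\phi^{2\beta n}\varepsilon(A)^{-2\beta}}{1-(-1)^n\varepsilon(A)^{-2}} .
\]
Now $\|C_a\|_{HS}^2=\Tr(C_{2a-1}C_1)$ and $\varepsilon(A_{2a-1}A_1)>2a$, so that
\begin{equation}\label{HS}
\|C_a\|_{HS}\le2\,(\phi^2/2a)^\beta .
\end{equation}
Note that $\phi^2/2a<1$ for $a\ge2$. The series
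\[
{\cal L}=\sum_{a\ge1}C_a\otimes\chi(A_a)
\]
converges in Hilbert--Schmidt norm, and $\Tr{\cal L}^n=\phi^{2\beta n}\Tr L^n_{\beta,\chi}$ for $n\ge2$. The nonzero eigenvalues of $\cal L$ are thus those of $\phi^{2\beta}L_{\beta,\chi}$, with the same multiplicities.

The bilinear form $b(\psi,\psi')=\int(C_1\psi)\psi'\,dt$ is bounded, symmetric and nondegenerate, and every $C_a$ is self-adjoint for it. If $\chi$ is irreducible and quaternionic, then $\cal L$ and its Riesz projections are self-adjoint for the skew form $b\otimes B$. This form is then nondegenerate on the range of each projection. Hence {\it all nonzero eigenvalues have even multiplicity in the quaternionic case}.

\subsection{Levels of the spectrum}
We show that there is an absolute constant $\beta_0$ such that, for $\beta>\beta_0$, no eigenvalue of $\cal L$ has an odd power of $\phi$ as its modulus.

The identity $L_l^{(\nu)}=\sum_{j\le l}L_j^{(\nu-1)}$ and orthogonality give $\langle e_l,t^{-1}e_l\rangle=\sqrt5/\nu$. Since $e^{-2t}/(1-e^{-t})\le1/t$, we obtain a bound uniform in $l$:
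\begin{equation}\label{hardy}
\|E(1-E)^{-1/2}e_l\|^2\le\sqrt5/\nu .
\end{equation}

Suppose ${\cal L}\psi=\lambda\psi$, where $\psi=\sum e_l\otimes\psi_l\ne0$ and $|\lambda|$ is an odd power of $\phi$. From $(1-E\otimes\chi(T)){\cal L}=C_1\otimes\chi(F)$ we get
\begin{equation}\label{eig}
(1-X)\psi=(E\otimes\chi(T))\psi,\qquad X=\lambda^{-1}C_1\otimes\chi(F).
\end{equation}
On $\psi_l$ the operator $X$ acts as $r_l$ times a unitary matrix, and the $r_l$ are distinct odd powers of $\phi$. Put $q=\langle\psi,((1-E)\otimes1)\psi\rangle>0$. By (\ref{hardy}) and the Schwarz inequality, the $l$-th component of (\ref{eig}) gives
\[
(1-r_l)^2\|\psi_l\|^2\le\sqrt5\,q/\nu .
\]
Because $\chi(T)$ is unitary,
\[
q\le\Re\langle\psi,(1-E\otimes\chi(T))\psi\rangle
=\Re\langle\psi,X\psi\rangle\le\sum_lr_l\|\psi_l\|^2
\le\frac{\sqrt5\,q}{\nu}\sum_{j\ {\rm odd}}\frac{\phi^j}{(\phi^j-1)^2}.
\]
The last sum, over all odd integers, converges. For large $\nu$ this is a contradiction.

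Call the eigenvalues with $\phi^{-2k-1}<|\lambda|<\phi^{-2k+1}$ the {\it level} $k$. By the argument principle for $D_\chi$, their number is constant on $\beta>\beta_0$ and their power sums are real analytic there. By (\ref{HS}), $\|{\cal L}-C_1\otimes\chi(F)\|\to0$ as $\beta\to\infty$. So each level $k\ge0$ contains exactly $d$ eigenvalues, and there are no other nonzero eigenvalues.

\subsection{Expansion around the golden orbit}
For the rest of section 2 we fix $k\ge0$ and take
\[
\chi=\chi_1\oplus\dots\oplus\chi_n,\qquad N=\sum_i\frac{\dim\chi_i}{\kappa(\chi_i)},
\]
where the $\chi_i$ are irreducible, on spaces $V_i$, and no two of them are equivalent or dual. Level $k$ contains at most $N$ distinct eigenvalues. Let $q_j$ be the sum of the $j$-th powers of the corresponding $d$ eigenvalues of $\theta^{-k}{\cal L}$, and put
\[
\Delta(\beta)=\det(q_{i+j})_{0\le i,j<N}.
\]
By Vandermonde's formula, $\Delta\ne0$ exactly when there are $N$ distinct eigenvalues. Our aim is to prove that $\Delta$ does not vanish identically.

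A {\it word} $w=(a_1,m_1,a_2,\dots,m_{r-1},a_r)$ consists of $r\ge1$ {\it letters} $a_i\ge2$ and of {\it gaps} $m_i\in{\bf Z}$. It is {\it proper} if all gaps are nonnegative; a gap then stands for $m_i$ consecutive digits $1$. We write $\bar w$ for the reversed word, and
\[
A_w=A_{a_1}F^{m_1}A_{a_2}\cdots F^{m_{r-1}}A_{a_r},\quad
|w|=r+\sum m_i,\quad\|w\|=r+\sum|m_i| .
\]
Define
\[
G_m=\sum_{l>k}\theta^{(l-k)m}\Pi_l\quad(m\ge0),\qquad
G_m=-\sum_{l<k}\theta^{(l-k)m}\Pi_l\quad(m<0).
\]
Then $\|G_m\|\le\phi^{-2|m|}$. Let $z$ lie in the annulus $\phi^{-1}\le|z|\le\phi$. On the complement of $e_k\otimes V$ the inverse of $1-z\theta^{-k}C_1\otimes\chi(F)$ is $\sum_mz^mG_m\otimes\chi(F)^m$. For large $\beta$, the Neumann series therefore gives the Schur complement of $1-z\theta^{-k}{\cal L}$ on $e_k\otimes V$ as
\begin{align}
M(z)&=1-z\chi(F)-\sum_wy_w\,z^{|w|}\chi(A_w),\label{M}\\
y_w(\beta)&=\theta^{-kr}\langle e_k,C_{a_1}G_{m_1}C_{a_2}\cdots G_{m_{r-1}}C_{a_r}e_k\rangle .\nonumber
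\end{align}
The zeros of $\det M$ in the annulus are, with multiplicity, the reciprocals of our $d$ eigenvalues. Each $G_m$ is a combination of $\Theta(\theta^m)$ (for $m\ge0$ only) and derivatives of $\Theta$ at $0$. The symmetry of (\ref{diag}) thus gives $y_w=y_{\bar w}$.

We expand $\log\det M$ on the boundary of the annulus and integrate by parts:
\[
q_j=\tr\chi(F)^j-\sum_{h\ge1}\frac jh\sum_{w_1,\dots,w_h}
\frac{y_{w_1}\cdots y_{w_h}}{2\pi i}\oint z^{\sum|w_i|-j-1}
\tr\prod_{i=1}^h\big[(1-z\chi(F))^{-1}\chi(A_{w_i})\big]dz .
\]
Inserting this into $\Delta$ yields a series
\begin{equation}\label{series}
\Delta=\sum_{h\ge0}\ \sum_{w_1,\dots,w_h}\Phi(w_1,\dots,w_h)\,y_{w_1}\cdots y_{w_h}
\end{equation}
with coefficients independent of $\beta$. By averaging we make $\Phi$ invariant under permutations of the words and under reversal of each word. Estimating the integrals gives
\begin{equation}\label{Phibound}
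|\Phi(w_1,\dots,w_h)|\le C^{h+1}\phi^{\|w_1\|+\dots+\|w_h\|}.
\end{equation}
Evaluating them by residues shows that, for fixed letters, $\Phi$ is an {\it exponential polynomial} in the gaps. By this we mean a finite combination of products of functions $m^j\omega^m$ with $\omega\ne0$. Such a function of one variable vanishes on all of $\bf Z$ if it vanishes for all large $m$.

Let $\Delta_R$ be the part of (\ref{series}) with at most $R$ letters in all, each at most $R$. We have $|y_w|\le\phi^{2kr-2\sum|m_i|}\prod\|C_{a_i}\|$. By (\ref{HS}) and (\ref{Phibound}), for every $\mu_0$ and all sufficiently large $R$,
\begin{equation}\label{trunc}
\Delta(\beta)-\Delta_R(\beta)=O(e^{-\mu_0\beta})\qquad(\beta\to\infty).
\end{equation}

\subsection{Free weights}
We first show that {\it $\Phi$ is nonzero on some tuple, possibly empty, of words all of whose letters are $2$}. To this end we replace the $y_w$ in (\ref{M}) by free numbers $\delta Y_w$. Here $\delta$ is small, $Y_w=Y_{\bar w}$, and only finitely many proper words in the letter $2$ have $Y_w\ne0$. The series (\ref{series}) still gives the determinant $\Delta$ formed from the zeros of $\det M$.

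For quaternionic $\chi_i$ the block $M_i(z)$ is self-adjoint for a skew form, so its determinant is a constant times the square of a Pfaffian. Hence there are again at most $N$ distinct zeros in the annulus. It suffices to find weights for which there are $N$.

Let ${\cal S}_i$ consist of the $B$-self-adjoint endomorphisms of $V_i$ if $\chi_i$ is self-dual, and of all endomorphisms otherwise. We claim that the matrices $\chi(A_w)+\chi(A_{\bar w})$, for proper words in the letter $2$, span $\bigoplus{\cal S}_i$.

For each $\chi_i$ that is not self-dual, add to our list the representation $g\mapsto\chi_i(g^\top)^\top$, which is equivalent to $\chi_i^*$. The enlarged list consists of inequivalent irreducible representations. A finite dimensional matrix algebra contains the inverses of its invertible elements. So by the density theorem the products of $F$ and $A_2$ span the direct sum of the full matrix algebras. The same holds after multiplying by $A_2$ on both sides, which gives matrices $A_w$.

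Given $X_i\in{\cal S}_i$, choose a combination $\sum s_wA_w$ that is represented by $X_i/2$ in $\chi_i$ and by $X_i^\top/2$ in the added representation. Then $\sum s_wA_w^\top$ is also represented by $X_i/2$ in $\chi_i$. Since $A_w^\top=A_{\bar w}$, the claim follows.

Let $V^\omega$ be the eigenspace of $\chi(F)$ for an eigenvalue $\omega$, and
\[
N_\omega=\sum_i\dim(V^\omega\cap V_i)/\kappa(\chi_i),\qquad\mbox{so that}\quad\sum_\omega N_\omega=N .
\]
For self-dual $\chi_i$, the form $B$ is nondegenerate on $V^\omega\cap V_i$, and these spaces are mutually orthogonal for it. Taking diagonal matrices in orthonormal or symplectic bases, we find an element of $\bigoplus{\cal S}_i$ whose compression to $V^\omega$ has $N_\omega$ distinct eigenvalues. By the claim we can choose $Y$ so that the compression $X_\omega$ of $\sum Y_w\omega^{-|w|}\chi(A_w)$ has at least $N_\omega$ distinct eigenvalues. This is a Zariski open condition, so one $Y$ serves for all $\omega$.

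Put $z=\omega^{-1}(1-\delta\zeta)$. As $\delta\to0$,
\[
\delta^{-\dim V^\omega}\det M(z)\longrightarrow{\rm const}\cdot\det(\zeta-X_\omega)
\]
locally uniformly in $\zeta$, with a nonzero constant. By Hurwitz's theorem there are at least $N_\omega$ distinct zeros near each $\omega^{-1}$, as required.

\subsection{Lengths of homoclinic orbits}
For a proper word put
\[
c(w)=\phi^{-|w|}\langle v_+,A_wv_+\rangle,\qquad c_0=c((2))=1+\frac1{\sqrt5}=\frac{2\phi}{\sqrt5}.
\]
The number $2\log c(w)$ is the excess length of the orbit $\dots111\,w\,111\dots$ over the golden orbit. If a gap tends to infinity, $c(w)$ tends to the product of the values for the two words obtained by {\it cutting} $w$ there. We need two facts about coincidences between these numbers.

\medskip\noindent{\bf (I)} {\it If $c(w_1)\cdots c(w_h)=c_0^K$, then $h=K$ and each $w_i$ is the single letter $2$.}

\medskip
Since $p_+=(F+\phi^{-1})/\sqrt5$, we have $\sqrt5\,c(w)\in{\bf Z}[\phi]$. Comparing powers of the prime $\sqrt5$ gives $h\ge K$. The matrices $A_a-F$ are nonnegative, and keeping the terms of first order in them gives
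\[
c(w)\ge1+\sum(a_i-1)/\sqrt5 .
\]
So $c(w)\ge c_0$, with equality only for $w=(2)$. This proves (I).

\medskip
Call a finite family $\bf w$ of proper words in the letter $2$ a {\it collection}. We identify collections that differ by the order or by reversals of their words. Let $c({\bf w})$ be the product of the $c(w)$. In the basis $v_\pm$ the matrix $A_2/\phi$ has
\[
\alpha_{++}=c_0,\qquad\alpha_{+-}\alpha_{-+}=c_0^2\,\theta^2/4,\qquad\alpha_{--}=-c_0\,\theta^2 .
\]
Insert $(F/\phi)^m=p_++\theta^mp_-$ at every gap. For a collection with $K$ letters this gives
\begin{equation}\label{ising}
c({\bf w})=c_0^K\sum_I(-4)^{n(I)}\prod_{i\in I}\tau_i,\qquad\tau_i=\theta^{m_i+2}/4 .
\end{equation}
Here $I$ runs over all sets of gaps, and $n(I)$ counts the pairs in $I$ that lie on the two sides of one letter.

Fix the number of letters in each word, and number the $g$ gaps in any way. A statement holds {\it for $m_1\ll\dots\ll m_g$} if it holds for all large $m_1$, all $m_2$ large in terms of $m_1$, and so on.

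\medskip\noindent{\bf (II)} {\it For $m_1\ll\dots\ll m_g$, the only collection ${\bf w}'$ with $K$ letters, at most $g$ gaps and $c({\bf w}')=c({\bf w})$ is $\bf w$ itself. Moreover $c({\bf w})$ is isolated among the values of $c$ on collections with $K$ letters and at most $g$ gaps.}

\medskip
We prove the first statement by induction, the case $g=0$ being trivial. Let ${\bf w}_0$ arise from $\bf w$ by cutting gap number $g$. Fix $m_1\ll\dots\ll m_{g-1}$ so that the statement holds for ${\bf w}_0$, and so that $|\tau_1|$ and the ratios $|\tau_{i+1}/\tau_i|$ are small.

To each end of each word of ${\bf w}_0$ we attach a label and a number $\rho$. For a word of one letter the label is empty and $\rho=1$. Otherwise the label is the number $i$ of the gap next to that end, and $\rho$ is the factor by which the sum (\ref{ising}) for that word changes when $\tau_i$ is replaced by $-4\tau_i$. Thus $\rho$ depends only on the label, and
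\begin{equation}\label{rho}
\rho=1-5\tau_i\,(1+O(|\tau_1|)).
\end{equation}
By (\ref{ising}), joining ends of two different words by a gap $m$ multiplies $c({\bf w}_0)$ by
\begin{equation}\label{join}
1+\rho\rho'\,\theta^{m+2}/4\ne1 .
\end{equation}

Suppose that for infinitely many $m_g$ there is a competitor ${\bf w}'\ne{\bf w}$. Passing to a subsequence, we may assume that the numbers of letters in its words are fixed, and that each of its gaps is constant or tends to infinity. Cutting the divergent gaps gives a collection ${\bf w}_0'$ with $c({\bf w}_0')=c({\bf w}_0)$. By (\ref{join}) at least one gap diverges. So ${\bf w}_0'$ has at most $g-1$ gaps, and ${\bf w}_0'={\bf w}_0$ by induction. Consequently exactly one gap $m'$ diverges. Both $\bf w$ and ${\bf w}'$ then arise from ${\bf w}_0$ by joining two ends, and
\[
\theta^{m_g}\rho\rho'=\theta^{m'}\tilde\rho\tilde\rho' .
\]
All four factors $\rho$ are close to $1$. Hence $m'=m_g$ and $\rho\rho'=\tilde\rho\tilde\rho'$.

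Cancel the labels common to the two pairs of ends. If any remain, the smallest nonempty one occurs exactly once. By (\ref{rho}) it dominates the others, contradicting $\rho\rho'=\tilde\rho\tilde\rho'$. So the two pairs have the same labels. Ends with equal labels are exchanged by reversing a word of two letters or by permuting words of one letter. Hence ${\bf w}'={\bf w}$, a contradiction.

Finally, an accumulation point of the values in (II) is the value of a collection with fewer than $g$ gaps. By what we have just shown it differs from $c({\bf w})$.

\subsection{Multiplicities for real $\beta$}
We now determine how the actual weights depend on $\beta$. For fixed letters and $u\in[\theta,1]^{r-1}$, formula (\ref{diag}) gives
\[
H(u,\beta):=\langle e_k,C_{a_1}\Theta(u_1)C_{a_2}\cdots\Theta(u_{r-1})C_{a_r}e_k\rangle
=c(u)^{-2\beta}p(u,\beta).
\]
Here $c(u)$ is the entry $\alpha_{++}$ of the corresponding matrix product. It is affine in each $u_i$. At the points $u_i=\theta^{m_i}$ with $m_i\ge0$ it equals $c(w)$, so $c(u)\ge1$ on the whole cube. Setting $u_i=0$ cuts the word at that gap. The factor $p$ is a polynomial in $\beta$ whose coefficients are smooth in $u$.

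The weight $y_w$ is obtained from $\theta^{-kr}H$ by one linear operation in each variable $u_i$. For $m_i\ge0$ we subtract the Taylor polynomial of degree $k$ at $0$, evaluate at $\theta^{m_i}$ and multiply by $\theta^{-km_i}$. For $m_i<0$ we take the Taylor coefficients of orders $l<k$ with the factors $-\theta^{(l-k)m_i}$. Three consequences follow.
\begin{enumerate}
\item $y_w$ is a finite sum of terms $({\rm polynomial\ in\ }\beta)\cdot(c(w')c(w'')\cdots)^{-2\beta}$. The words $w',w'',\dots$ arise by cutting $w$ at some set of gaps containing all negative ones.
\item For proper $w$ the uncut term is not identically zero. Indeed, at $2\beta=-k$ the expression (\ref{diag}) with $l=k$ equals $\alpha_{--}^k$, and $\langle v_-,A_wv_-\rangle$ is the Galois conjugate of $\langle v_+,A_wv_+\rangle\ne0$. The uncut term is the same for $w$ and $\bar w$.
\item By Taylor's theorem, $|y_w|\le C(1+|\beta|)^C\phi^{-2\sum|m_i|}$ for $\Re\beta\ge0$, where $C$ depends only on $k$ and the letters.
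\end{enumerate}
Each term of $\Delta_R$ is therefore the Laplace transform of a distribution with finite support, and these supports lie in a fixed compact interval. By the third property and (\ref{Phibound}), the distributions sum, in the sense of distributions, to some $\Lambda_R$ with Laplace transform $\Delta_R$.

By section 2.5 there is a $K$ such that $\Phi$ is nonzero on some tuple of words in the letter $2$ with $K$ letters in all. For this $K$ let $h$ be the least number of words in such a tuple, arbitrary integer gaps being allowed. Put $g=K-h$ and $\mu_0=2K\log c_0+1$, and choose $R\ge K+2$ for which (\ref{trunc}) holds.

Suppose $\Delta\equiv0$. Then $e^{\mu_0\beta}\Delta_R(\beta)$ is of exponential type, is bounded on the positive real axis, and grows polynomially on the imaginary axis. By the Phragm\'en--Lindel\"of principle in the two quadrants, it grows polynomially on $\Re\beta\ge0$. By the Paley--Wiener theorem,
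\begin{equation}\label{vanish}
\Lambda_R=0\quad\mbox{on }(-\infty,\mu_0).
\end{equation}

Consider first the terms of $\Delta_R$ whose letters are not exactly $K$ twos. They involve finitely many sequences of letters. For each sequence, the possible products $c(w')c(w'')\cdots$ form a compact set, since $\{\theta^m:m\ge0\}\cup\{0\}$ is compact. By (I) this set does not contain $c_0^K$. So these terms vanish on an open interval $O\subset(-\infty,\mu_0)$ around $2K\log c_0$.

Next fix the numbers of letters in $h$ words so that the exponential polynomial $\Phi$ is not identically zero. Choosing the gaps one after another, we find $m_1\ll\dots\ll m_g$ for which the collection $\bf w$ satisfies (II) and $\Phi({\bf w})\ne0$. By (\ref{ising}) we can also arrange that $\mu=2\log c({\bf w})$ lies in $O$.

Terms with $K$ twos and fewer than $h$ words vanish by the choice of $h$. Those with at least $h$ words are supported at points $2\log c({\bf w}')$, where ${\bf w}'$ has at most $g$ gaps. By (II), a small neighbourhood of $\mu$ receives contributions only from the uncut terms of the tuples representing $\bf w$. There are finitely many of these. They are all equal, and they are nonzero by the second property above. This contradicts (\ref{vanish}).

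Hence the analytic function $\Delta$ has only countably many zeros in $\beta>\beta_0$. Away from them level $k$ has $N$ distinct eigenvalues, while $\chi_i$ can supply at most $\dim\chi_i/\kappa(\chi_i)$. Letting $k$ vary, we have proved:

\medskip\noindent{\bf (III)} {\it For all real $\beta>\beta_0$ outside a countable set, every nonzero eigenvalue of $L_{\beta,\chi_i}$ has multiplicity exactly $\kappa(\chi_i)$ and is not an eigenvalue of $L_{\beta,\chi_j}$ for $j\ne i$.}

\section{The Artin--Venkov--Zograf formula and its converse}
Let $\cal Y$ be an irreducible component of the zero set of $D_\chi$ in ${\bf C}\times\Omega$. Since $D_\chi(0,\beta)=1$, it avoids $z=0$, and so it is not a line $\beta={\rm const}$. It is not a line $z={\rm const}$ either, because the spectral radius of $L_{\beta,\chi}$ tends to $0$ as $\beta\to\infty$.

The complement of $\cal Y$ is pseudoconvex. By Hartogs' theorem \cite[\S2.6]{Ho} the function
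\[
\beta\longmapsto-\log\inf\{|z|:(z,\beta)\in{\cal Y}\}
\]
is subharmonic on $\Omega$. It is not identically $-\infty$, so it is finite at almost every real point. Thus $\cal Y$ has a point over almost every real $\beta>\beta_0$.

The singular points of the zero set, and the points where its tangent is parallel to a coordinate axis, form a countable set. At every other point of $\cal Y$, the order of vanishing of $D_\chi$ in either variable equals its order along $\cal Y$. Choose such a point over a real $\beta$ at which (III) holds. It follows that for irreducible $\chi$ the order along every component is $\kappa(\chi)$. Applying (III) to $\chi\oplus\chi'$ gives (C).

If $\kappa(\chi)=2$, then $D_\chi$ has a holomorphic square root on the product of $\bf C$ with any disc in $\Omega$. The normalization $P_\chi(0,\beta)=1$ makes these roots agree on overlaps. This completes the proof of (A) and (B).

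There are only countably many irreducible representations with finite image, so one countable exceptional set serves for all of them. For these representations, taken up to duality, we obtain:
\begin{enumerate}
\item For all $\beta\in\Omega$ outside a countable set, the nonzero eigenvalues of $L_{\beta,\chi}$ have multiplicity $\kappa(\chi)$, and any single one of them determines $\chi$.
\item For all $z$ outside a countable set, the zeros in $\Omega$ of the functions $\beta\mapsto P_\chi(z,\beta)$ are simple, and no two of these functions have a zero in common.
\end{enumerate}

Now let $\Gamma'$ be any subgroup of finite index in $G$. Its transfer operator is (\ref{L}) with the permutation representation on $G/\Gamma'$, and we write $D^{\Gamma'}$ for the determinant. For $\Gamma'\subset PSL(2,{\bf Z})$ this is the operator of \cite{EM,CM}, whose sign variable labels the two cosets of the modular group in $G$. In that case $D^{\Gamma'}(1,\beta)$ is the Selberg zeta function of $\Gamma'$.

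Let $n_\chi$ be the dimension of the space of $\Gamma'$-fixed vectors in $\chi$. The factorization of \cite{EM} reads $D^{\Gamma'}=\prod_\chi D_\chi^{n_\chi}$. Since $n_\chi=n_{\chi^*}$, the theorem turns it into
\begin{equation}\label{final}
D^{\Gamma'}=\prod_{\chi\ {\rm real}}P_\chi^{\,n_\chi}
\prod_{\{\chi,\chi^*\},\ \chi\not\cong\chi^*}P_\chi^{\,2n_\chi}
\prod_{\chi\ {\rm quaternionic}}P_\chi^{\,2n_\chi},
\end{equation}
with squarefree and pairwise coprime factors $P_\chi$. Outside a countable set of $\beta$, the exponents in (\ref{final}) are the exact multiplicities of the nonzero eigenvalues of the covering.

Every $P_\chi$ has zeros, by section 2.3, so the exponents can be read off from $D^{\Gamma'}$. More generally, a finite product of integer powers of distinct $P_\chi$ is holomorphic only if no exponent is negative. It equals $1$ only if all exponents vanish. Therefore $D^{\Gamma'}$ divides $D^{\Gamma''}$ exactly when the permutation representation of $\Gamma'$ is contained in that of $\Gamma''$. The two determinants are equal exactly when the permutation representations are equivalent. This is Gassmann's condition, so Sunada's construction \cite{S} is the only source of coverings whose transfer operators are isospectral for all $\beta$.

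As an illustration take $\Gamma(2)$. The map $g\mapsto(g\bmod2,\det g)$ identifies $G/\Gamma(2)$ with $S_3\times{\bf Z}_2$. Let $\chi_1,\chi_2,\chi_3$ be the trivial, the sign and the two dimensional representation of $S_3$. They are real, and $D_{\chi\otimes\det}(z,\beta)=D_\chi(-z,\beta)$. Hence
\[
D^{\Gamma(2)}(z,\beta)=\prod_\pm D_{\chi_1}(\pm z,\beta)\,D_{\chi_2}(\pm z,\beta)\,D_{\chi_3}(\pm z,\beta)^2 ,
\]
and the six functions on the right are squarefree and pairwise coprime.

At $z=1$ they nevertheless have common zeros. If $f(\tau)$ is a Maass cusp form for the modular group, then $f(2\tau)$ is an additional cusp form for $\Gamma_0(2)$ with the same eigenvalue. The permutation representation of the modular group on the cosets of $\Gamma_0(2)$ is $\chi_1\oplus\chi_3$. So $D_{\chi_3}(1,\beta)D_{\chi_3}(-1,\beta)$ vanishes at the spectral parameter of $f$, as does $D_{\chi_1}(1,\beta)D_{\chi_1}(-1,\beta)$.

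Similarly, $\Gamma(2)$ and $\Gamma_0(4)$ are conjugate in $PGL(2,{\bf Q})$ and have the same Selberg zeta function. Their determinants in two variables differ, because a normal subgroup is Gassmann equivalent only to itself.

The countable exceptional sets above thus cannot be dispensed with. In particular our theorem does not decide whether the Maass spectrum of the modular surface is simple, which is a question about $z=\pm1$. Nor do we claim that the $P_\chi$ are irreducible.

\end{document}
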